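# Limit Theorems in Wasserstein Distributionally Robust Estimation for General Orders, Norms and Supports

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Wasserstein distributionally robust estimator minimizes the largest expected loss over a ball centred at the empirical measure. The minimizers of the expected loss under the members of the ball form a confidence region. Blanchet, Murthy and Si found the joint limit law of these objects for order two, an $\ell_q$ norm with $1<q<\infty$, an unconstrained support and a smooth loss. We extend their theorem to every order $r\in(1,\infty]$, every $\ell_q$ norm with $1\le q\le\infty$ and every closed semialgebraic support, whose boundary may carry mass. We also cover arbitrary norms on smooth or polyhedral supports, and the region at order one. In general the limit is not that of gradient regularization: it involves the Hessian of the loss in the data and the curvature of the support. Examples show that no limit need exist for arbitrary closed, or even convex, supports. For support vector machines and quantile regression we show that the region has a different rate, and that the calibrated radius is of order $n^{-(r+1)/(2r)}$.

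## 1. Introduction

Distributionally robust optimization over Wasserstein balls has become a common way to regularize an estimator. The square-root lasso and support vector machines both arise from it (Blanchet, Kang and Murthy, 2019). A user must choose the order of the distance, the underlying norm, the set on which the adversary may place mass, and the radius. Existing limit theory explains the role of the radius, but only for special choices of the other three. Our aim is to determine what happens for general choices.

We first fix the formulation. Let $X_1,\dots,X_n$ be independent draws from a law $P_*$ on a closed set $\Omega\subseteq\mathbb R^m$, with empirical measure $P_n$. The loss $\ell(x,\beta)$ is convex in $\beta$, which ranges over a closed convex set $B\subseteq\mathbb R^d$. The population risk is minimized at $\beta_*$ and the empirical risk at $\beta_n^{ERM}$.

**Definition 1** (Wasserstein ball). Let $\|\cdot\|$ be a norm on a subspace $L\subseteq\mathbb R^m$, set to $+\infty$ outside $L$, and let $r\in[1,\infty]$. A *plan* is a random pair $(X,X')$ such that $X\sim P_n$, $X'\in\Omega$, and $\|X'-X\|$ has $L^r$ norm at most $\rho_n>0$. The ball $\mathcal U_n$ consists of the laws of $X'$ over all plans.

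The subspace $L$ allows labels or an intercept to be held fixed. The robust estimator and the associated region are
$$\beta_n^{DRO}\in\arg\min_{\beta\in B}\Psi_n(\beta),\qquad \Psi_n(\beta)=\sup_{P\in\mathcal U_n}E_P\,\ell(X,\beta),\tag{1}$$
$$\Lambda_n=\bigcup_{P\in\mathcal U_n}\arg\min_{\beta\in B}E_P\,\ell(X,\beta).\tag{2}$$

Theorem 1 of Blanchet, Murthy and Si (2022), hereafter BMS, gives the joint limit of $(\beta_n^{ERM},\beta_n^{DRO},\Lambda_n)$. It assumes $r=2$, an $\ell_q$ norm with $1<q<\infty$, $\Omega=\mathbb R^m$, a twice continuously differentiable loss and two nondegeneracy conditions. For the estimator, BMS set aside $q\in\{1,\infty\}$ and leave support constraints open beyond special cases. Our contributions are as follows.

First, we describe the region for every order, every norm and every support that has tangent cones almost everywhere. Centred at $\beta_n^{ERM}$ and divided by $\rho_n$, it converges almost surely in Hausdorff distance, at whatever rate $\rho_n$ tends to zero. The limit is a linear image of a convex set $K$, and the estimator is confined to the image of a subset $F$ of $K$.

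Second, we find the limit of the estimator when $F$ is not a single point. The adversary then has several equally good moves to first order, and second-order terms decide between them. For $r>1$, the resulting joint limit theorem covers all $\ell_q$ norms on all semialgebraic supports.

Third, we show that the unrestricted statement is false. The region can fail to converge on a closed support, and the estimator can fail to converge on a convex one. At order one, the limit of the estimator can contain additional randomness.

Finally, we treat the hinge and check losses, whose scores are discontinuous. For finite $r$, no radius then gives both a coverage level strictly between zero and one and a first-order regularizing effect.

We close the introduction with related work. First-order expansions of the worst-case loss through slopes of the loss are due to Gao, Chen and Kleywegt (2024) and Bartl, Drapeau, Obłój and Wiesel (2021). The latter authors also differentiate the optimizer for $1<r<\infty$, assuming a strict convexity condition on the norm and a convex state space whose boundary has no mass. Blanchet and Shapiro (2023) derive limit laws when the robust objective is differentiable and its gradient has an expansion. Xie and Huo (2024) obtain a limit of the type in Knight and Fu (2000) for $r=q=\infty$ in generalized linear models. Sauldubois (2026) expands the worst-case value to higher order around a unique first-order displacement.

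For discontinuous estimating functions, Si, Murthy, Blanchet and Nguyen (2021) found that the transport projection at a fixed classifier changes its rate. Our treatment of the region in Theorem 2 builds on their linear programming reduction. Zhang, Mao and Wang (2026) give an exact reformulation of robust quantile regression with an intercept, and our formula for the estimator agrees with it in that case.

## 2. Preliminaries and assumptions

### 2.1. Convergence of sets and tangent cones

Convergence of bounded sets means convergence of their closures in Hausdorff distance. For convex sets this is equivalent to pointwise convergence of the support functions $\sigma_A(\xi)=\sup_{k\in A}\xi^\top k$.

Put $\Omega_x=(\Omega-x)\cap L$. We say that $\Omega$ has the *tangent cone* $T(x)$ at $x$ if $\Omega_x/t$ converges to $T(x)$ in the Painlevé–Kuratowski sense as $t\downarrow0$. This holds exactly when $\operatorname{dist}(z,\Omega_x/t)$ converges for every $z$ (Rockafellar and Wets, 1998, Chapter 4).

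### 2.2. Assumptions and notation

We write $E$ for expectation under $P_*$, $|\cdot|$ for the Euclidean norm, $\mathbb B\subset L$ for the unit ball of $\|\cdot\|$, and $r'$ for the conjugate exponent of $r$. Suprema of Borel functions over Euclidean parameters are universally measurable, which suffices for our uses of the strong law. Statements about random sets may be read in outer probability. For continuous $f$, let
$$\omega(x,t;f)=\max\{f(y)-f(x):y\in\Omega,\ \|y-x\|\le t\}.\tag{3}$$

**(A1)** The loss is continuous on $O\times B$ for an open set $O\supseteq\Omega$. It is differentiable in $\beta$ on a ball $N\subseteq B$ centred at $\beta_*$, with gradient $h$. For almost every $x$, it is $C^2$ near $(x,\beta_*)$ and $h(x,\cdot)$ is Lipschitz on $N$ with an integrable constant. Writing $\ell_*=\ell(\cdot,\beta_*)$ and $h_*=h(\cdot,\beta_*)$, we have $Eh_*=0$, $E|h_*|^2<\infty$ and $C=E\,D_\beta h(X,\beta_*)\succ0$.

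**(A2)** There are $\kappa\in L^{r'}(P_*)$ and $M<\infty$ such that, for $\beta\in N$ and $x,y\in\Omega$ with $t=\|y-x\|<\infty$,
$$|\ell_*(y)-\ell_*(x)|+|h(y,\beta)-h(x,\beta)|\le\kappa(x)t+Mt^r.\tag{4}$$
If $r=\infty$, we take $M=0$ and require (4) only for $t\le1$. If $r=1$, we also require the Lipschitz constant of $h(\cdot,\beta)-h_*$ on $\Omega$ to tend to zero as $\beta\to\beta_*$.

**(A3)** The tangent cone $T(x)$ exists for almost every $x$.

**(A4)** For almost every $x$ and every $u\in\mathbb R^d$, the following limit exists:
$$\psi(x,u)=\lim_{t\downarrow0}t^{-2}\{\omega(x,t;\ell_*+tu^\top h_*)-\omega(x,t;\ell_*)\}.\tag{5}$$

The assumptions of BMS imply A1 and A2 with $r=2$ and $\kappa(x)=c(1+|x|)$. Ours also admit losses that are $C^2$ only almost everywhere, such as Huber's. Conditions A3 and A4 are local and do not involve $r$. Proposition 1 verifies them for the usual supports.

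## 3. Main results

### 3.1. The main limit theorem

Let $G=(\ell_*,h_*)$. For $f=\theta^\top G$ with $\theta\in\mathbb R^{1+d}$, define
$$g_f(x)=\begin{cases}\max\{D_xf(x)z:z\in T(x)\cap\mathbb B\},&r>1,\\ \sup_{t>0}\omega(x,t;f)/t,&r=1,\end{cases}\qquad \sigma(\theta)=\|g_f\|_{L^{r'}(P_*)}.\tag{6}$$
The function $\sigma$ is finite and sublinear, so it is the support function of a compact convex set $\mathcal K\subset\mathbb R\times\mathbb R^d$. Put
$$S=\sigma(1,0),\qquad K=\{k:(j,k)\in\mathcal K\text{ for some }j\},\qquad F=\{k:(S,k)\in\mathcal K\}.$$
Thus $K$ collects the first-order changes in the mean score that the adversary can produce. Its subset $F$ collects those that accompany the largest increase in the loss.

For $r>1$, write $g=g_{\ell_*}$ and let $A(x)$ be the set of maximizers in (6) for $f=\ell_*$. Call the problem *nondegenerate* if $r=\infty$, or if $1<r<\infty$ and $S>0$. Put $a(x)=1$ in the first case and $a(x)=\{g(x)/S\}^{r'-1}$ in the second. The support function of $F$ is the directional derivative of $\sigma$ at $(1,0)$ in the direction $(0,u)$. In the nondegenerate case, dominated convergence in (6) therefore gives
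$$\sigma_F(u)=E\Big\{a(X)\max_{z\in A(X)}u^\top D_xh_*(X)z\Big\}.\tag{7}$$

Let $H\sim\mathcal N(0,\operatorname{cov}h_*)$. For a finite convex function $Q$, let
$$\Pi(v)=\arg\min_u\{\tfrac12(u-v)^\top C(u-v)+Q(u)\}.$$
All statements below hold for any choice of $\beta_n^{DRO}$.

**Theorem 1.** *Let $1\le r\le\infty$ and $\rho_n\to0$. Assume A1, A2 and, if $r>1$, A3.*

*(i) Almost surely, $\beta_n^{DRO}$ exists for large $n$, and*
$$\rho_n^{-1}(\Lambda_n-\beta_n^{ERM})\to-C^{-1}K,\qquad \operatorname{dist}\{\rho_n^{-1}(\beta_n^{DRO}-\beta_n^{ERM}),\,-C^{-1}F\}\to0.$$
*The scaled region eventually contains any given compact subset of the interior of $-C^{-1}K$.*

*(ii) Suppose in addition that one of the following holds.*

- *The set $F$ is a single point $k_*$. Put $Q(u)=k_*^\top u$.*
- *The problem is nondegenerate and A4 holds on $\{a>0\}$. Put*
$$Q(u)=E\big[a(X)^2\,\psi\{X,u/a(X)\};\ a(X)>0\big].\tag{8}$$

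*If $n^{1/2}\rho_n\to\eta\in(0,\infty)$, then*
$$n^{1/2}\big(\beta_n^{ERM}-\beta_*,\ \beta_n^{DRO}-\beta_*,\ \Lambda_n-\beta_*\big)\Rightarrow\big(C^{-1}H,\ \eta\,\Pi(C^{-1}H/\eta),\ C^{-1}(H-\eta K)\big).\tag{9}$$
*If $n^{1/2}\rho_n\to\infty$, then $\rho_n^{-1}(\beta_n^{DRO}-\beta_*,\ \Lambda_n-\beta_*)\to(\Pi(0),\,-C^{-1}K)$ in probability.*

The proof is in Section 5.2. The three regimes for the radius are as follows.

*Case 1, $n^{1/2}\rho_n\to0$.* By part (i), all three components in (9) collapse to $C^{-1}H$. Part (i) also gives the shape of the region at its own, finer scale.

*Case 2, $n^{1/2}\rho_n\to\infty$.* The estimator and the region have deterministic limits at the scale $\rho_n$.

*Case 3, $n^{1/2}\rho_n\to\eta\in(0,\infty)$.* Sampling error and robustness have the same order. If $\operatorname{pr}(H\in\eta\,\partial K)=0$, as when $\operatorname{cov}h_*\succ0$, then part (i) gives
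$$\operatorname{pr}(\beta_*\in\Lambda_n)\to\operatorname{pr}(H\in\eta K).$$

In the setting of BMS, $T(x)=\mathbb R^m$ and $A(x)$ is a single point wherever $a(x)>0$. In their notation, $F=\{D_\beta S(\beta_*)\}$ and $K=\{\varphi^*\le1\}$, and we recover their theorem with $\delta_n=\rho_n^2$. Their enlarged region $\Lambda^+$ has the same limits, because it lies between $\Lambda_n$ and the closure of the region of radius $(1+1/n)\rho_n$.

We next verify the local conditions. Write
$$I_u(z)=u^\top D_xh_*(x)z+\tfrac12z^\top D_{xx}\ell_*(x)z.$$

**Proposition 1.** *Assume A1 and A2 with $r>1$, and let $\ell$ be $C^2$ near $(x,\beta_*)$. The cone $T(x)$ and the limit (5) exist in each of the following cases.*

*(a) The set $\Omega$ is convex, or $0$ is a Lebesgue density point of $\Omega_x$ in $L$; the norm is strictly convex; and $g(x)>0$. Then $A(x)$ is a single point $z$, and $\psi(x,u)=u^\top D_xh_*(x)z$.*

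*(b) The norm is arbitrary, and near $0$ we have $\Omega_x=\Phi(T)$. Here $T$ is a closed convex cone and $\Phi$ is a local $C^2$ diffeomorphism of $L$ with $\Phi(0)=0$ and $D\Phi(0)$ the identity. Then $T(x)=T$ and $\psi(x,u)=p(x,u)-p(x,0)$, where*
$$p(x,u)=\max_{z\in A(x)}\big[I_u(z)+\vartheta'\{0;\tfrac12D^2\Phi(0)(z,z)\}\big],\tag{10}$$
*and $\vartheta'$ is the directional derivative of $\vartheta(e)=\max\{D_x\ell_*(x)y:y\in(T+e)\cap\mathbb B\}$.*

*(c) The set $\Omega$ is semialgebraic and $\|\cdot\|$ is the restriction to $L$ of an $\ell_q$ norm, $1\le q\le\infty$.*

Case (b) includes interior points and polyhedra, for which the second term in (10) vanishes. It also includes sets defined by $C^2$ equalities and inequalities whose active gradients are linearly independent on $L$. Case (a) applies to any closed support when $P_*$ has a Lebesgue density. Part (i) of the theorem needs only A3, so it holds for every convex support and every norm.

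The next result removes nondegeneracy. Put $\lambda_0=\operatorname{ess\,sup}_x\sup_{t>0}\omega(x,t;\ell_*)/t^2$.

**Proposition 2.** *Assume A1–A3, $1<r<\infty$, $S=0$ and $\lambda_0<\infty$. Suppose that*
$$p(x,u)=\lim_{t\downarrow0}t^{-2}\omega(x,t;\ell_*+tu^\top h_*)$$
*exists for almost every $x$ and every $u$, as it does in cases (b) and (c) of Proposition 1. Then the conclusions of Theorem 1(ii) hold. If $r<2$ and $\lambda_0>0$, they hold with $Q=0$. Otherwise they hold with $Q=\Gamma-\Gamma(0)$, where*
$$\Gamma(u)=\inf_{\nu>\nu_0}\Big[\nu+E\sup_{s>0}\{s^2p(X,u/s)-\nu s^r\}\Big],$$
*with $\nu_0=\lambda_0$ for $r=2$ and $\nu_0=0$ for $r\ne2$.*

If $\Omega$ is convex, $S=0$ and $\ell_*$ has a bounded Hessian, then $\lambda_0<\infty$ by Taylor's theorem, because $D_x\ell_*(x)(y-x)\le0$ for $y-x\in\Omega_x$. Hence, under the smoothness and moment conditions of BMS, the joint limit exists for every $\ell_q$ norm and every convex semialgebraic support. Neither of their nondegeneracy conditions on derivatives in $x$ is needed.

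### 3.2. Confidence regions for hinge and check losses

Now let $x=(y,w)\in\Omega=\mathbb R^{1+d}$ and $B=\mathbb R^d$, and take
$$\ell=\zeta_+-\alpha\zeta,\qquad \zeta(x,\beta)=y-\beta^\top w,\qquad 0\le\alpha<1.$$
For $\alpha>0$ this is quantile regression. The support vector machine has $\alpha=0$, $y=1$ held fixed, and $w$ equal to the label times the feature vector. Write $X=(Y,W)$, $\zeta_*=\zeta(X,\beta_*)$ and $h_*=-W\{1(\zeta_*>0)-\alpha\}$. Let $\gamma(\beta)=\max_{z\in\mathbb B}\zeta(z,\beta)$, a convex function, and let $\gamma_*=\gamma(\beta_*)$.

**(A5)** The vector $W$ is bounded, $Eh_*=0$ and $\gamma_*>0$. There is a finite measure $\mu$ with $C=\int ww^\top d\mu\succ0$ such that, for every continuous compactly supported $\Theta$,
$$s^{-1}E\,\Theta(\zeta_*/s,W)\to\iint\Theta(z,w)\,dz\,\mu(dw)\qquad(s\downarrow0).$$

The convergence holds if $\zeta_*$ has a density continuous at zero and the law of $W$ given $\zeta_*=z$ is weakly continuous at $z=0$.

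Let $K_0$ be the symmetric convex body with support function
$$\sigma_{K_0}(\xi)=\{(r+1)\gamma_*^r\}^{1/(r+1)}\Big(\int|\xi^\top w|^{(r+1)/r}d\mu\Big)^{r/(r+1)}.\tag{11}$$
For $1<r<\infty$, put
$$p_*=\operatorname{pr}(\zeta_*>0),\qquad J=p_*(1-\alpha)^{r'}+(1-p_*)\alpha^{r'},\qquad c_\alpha=\{(1-\alpha)^{r'}-\alpha^{r'}\}/r',$$
$$Q(u)=J^{1/r'}\gamma'(\beta_*;u)-c_\alpha\gamma_*J^{-1/r}\int u^\top w\,d\mu.\tag{12}$$
For $r=1$, put $Q(u)=\max(\alpha,1-\alpha)\gamma'(\beta_*;u)$.

**Theorem 2.** *Assume A5, $1\le r<\infty$ and $\rho_n\to0$. Then $n^{1/2}(\beta_n^{ERM}-\beta_*)\Rightarrow C^{-1}H$, jointly with the following limits.*

*(i) Let $s_n=\rho_n^{r/(r+1)}$ and suppose $n^{1/2}s_n\to\eta\in(0,\infty]$. Then $s_n^{-1}(\Lambda_n-\beta_n^{ERM})\to C^{-1}K_0$ in probability, and $\operatorname{pr}(\beta_*\in\Lambda_n)\to\operatorname{pr}(H\in\eta K_0)$.*

*(ii) If $n^{1/2}\rho_n\to0$, then $\beta_n^{DRO}=\beta_n^{ERM}+o_p(n^{-1/2})$. If $n^{1/2}\rho_n\to\eta\in(0,\infty]$, the estimator has the limit stated in Theorem 1(ii), with $Q$ as just defined.*

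For $r=2$, the usual radius $n^{-1/2}$ thus gives a region of diameter of order $n^{-1/3}$, with coverage tending to one. A prescribed coverage requires a radius of order $n^{-3/4}$, at which the robust and empirical minimizers are asymptotically equivalent.

## 4. Examples: the role of the geometry

In all examples $\rho_n=n^{-1/2}$, $\beta_*=0$, and A1 and A2 hold.

**Example 1** (Gradient regularization gives the wrong limit). Take $r=2$, the $\ell_1$ norm on $\Omega=\mathbb R^2$, and
$$\ell=\tfrac12(x_1-\beta_1)^2+(x_2-\beta_2)^2.$$
Let $X=(2\varepsilon_1,\varepsilon_2)$ with independent uniform signs. Then $g=S=2$, $a=1$, and $A(X)$ is the segment joining $(\varepsilon_1,0)$ to $(0,\varepsilon_2)$. By (7), (8) and (10),
$$Q(u)=E\max(-\tfrac12-\varepsilon_1u_1,\,-2\varepsilon_2u_2),\qquad \sigma_F(u)=\tfrac12\max(|u_1|,2|u_2|).$$
Penalizing the empirical risk by $\rho_n\{E_{P_n}\|D_x\ell\|_\infty^2\}^{1/2}$ gives the local penalty $\sigma_F$, whose map $\Pi$ sends a neighbourhood of zero to zero. The true $Q$ vanishes near zero, so its map $\Pi$ is the identity there. The equivalence of the two estimators in Corollary 1 of BMS therefore does not extend to $q=1$.

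**Example 2** (A3 cannot be dropped). Take $r=2$, $\Omega=\{0\}\cup\{4^{-k}:k\ge0\}$, $P_*=\delta_0$ and $\ell=(x-\beta)^2/2$. Then $\Lambda_n$ is the set of means of variables $X'\in\Omega$ with second moment at most $\rho_n^2$. For $n=16^k$ we have $\max\Lambda_n=\rho_n$. For $n=4\cdot16^k$, the inequality $(X'-\rho_n/2)(X'-2\rho_n)\ge0$ holds on $\Omega$ and gives $\max\Lambda_n\le4\rho_n/5$. The scaled region has no limit.

**Example 3** (A4 cannot be dropped, even for convex supports). Let $r>1$ and $x=(x_1,x_2,x_3,\xi)$. The coordinate $\xi$ is standard normal and held fixed. The other three are zero under $P_*$ and carry the $\ell_\infty$ norm. Let $f$ be the even convex function on $[-1,1]$ that equals $y^2$ at the points $2^{-k}$ and is linear between consecutive ones. Take
$$\Omega=\{|x_1|\le1,\ x_2\le-f(x_1)\},\qquad \ell=x_2+x_3+\beta x_1+(\beta-\xi)^2/2.$$
Here $g=S=a=1$. For bounded $s$ and large $n$, the function $b_n$ in the proof of Proposition 5 below is
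$$b_n(x,s)=\max_{|y|\le s}\{uy-\rho_n^{-2}f(\rho_ny)\}.$$
Since $f(y/2)=f(y)/4$, it is eventually independent of $n$ along $n=4^k$, and also along $n=9\cdot4^k$. That proof then gives (9) along these two subsequences, with respective penalties
$$\max_{|y|\le1}\{uy-f(y)\}\qquad\text{and}\qquad\max_{|y|\le1}\{uy-9f(y/3)\}.$$
The first has kinks at $\pm3\cdot2^{-j}$, $j\ge1$, and the second at $\pm9\cdot2^{-j}$, $j\ge2$. The atoms of $\Pi(H)$ are exactly the kinks of $Q$. Thus $n^{1/2}\beta_n^{DRO}$ has no limit law.

**Example 4** (Order one). Let $r=1$ and $x=(x_1,\upsilon,\varepsilon,\xi)$, where only $x_1\in\mathbb R$ may move and $x_1=0$ under $P_*$. The other coordinates are independent: $\varepsilon$ is a uniform sign, $\xi$ is standard normal, and $\upsilon\in[0,1]$ has $\operatorname{pr}(\upsilon>1-t)=t^2$. For $\ell=x_1(\upsilon+\varepsilon\beta)+(\beta-\xi)^2/2$,
$$\Psi_n(\beta)=E_{P_n}(\beta-\xi)^2/2+\rho_n\max_i|\upsilon_i+\varepsilon_i\beta|.$$
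Let $M_\pm$ be the largest $\upsilon_i$ with $\varepsilon_i=\pm1$. Then $n^{1/2}(1-M_\pm)\Rightarrow R_\pm$, two independent Rayleigh variables that are independent of $H$. By convexity,
$$n^{1/2}\beta_n^{DRO}\Rightarrow\arg\min_u\{(u-H)^2/2+|u-(R_+-R_-)/2|\}.$$
This is not a function of $H$. So for $r=1$ and a set $F$ with more than one point, there need be no deterministic $Q$.

## 5. Proofs of main results

### 5.1. Auxiliary results

Write $\rho=\rho_n$, $\hat\beta=\beta_n^{ERM}$ and $H_n=-n^{1/2}E_{P_n}h_*$, so that $H_n\Rightarrow H$. We use $\mathbb E$ for expectation under a plan, with the data fixed. For $P\in\mathcal U_n$, put
$$(j_n(P),k_n(P))=\rho^{-1}(E_PG-E_{P_n}G).$$
These vectors form a convex set $\mathcal K_n$, whose support function we denote by $\sigma_n$. Let
$$Q_n(u)=\rho^{-1}\{\sigma_n(1,\rho u)-\sigma_n(1,0)\}.$$
The following results hold under the standing assumptions of Theorem 1. They are proved in Section A of the supplementary material.

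**Proposition 3.** *Almost surely, $\mathcal K_n\to\mathcal K$.*

**Proposition 4.** *Almost surely, $\hat\beta$ is eventually unique and tends to $\beta_*$. For every $R$, uniformly in $P\in\mathcal U_n$ and $|v|\le R$,*
$$\rho^{-1}E_P\,h(X,\hat\beta+\rho v)=Cv+k_n(P)+o(1).\tag{13}$$
*Moreover, $n^{1/2}(\hat\beta-\beta_*)=C^{-1}H_n+o_p(1)$.*

**Proposition 5.** *Suppose the problem is nondegenerate and A4 holds on $\{a>0\}$. Then almost surely $Q_n$ converges locally uniformly to the function $Q$ in (8).*

We also use two standard facts. The first is the convexity principle of Hjort and Pollard (1993). Let $V_0(v)=\frac12v^\top Cv+\phi(v)$, with $\phi$ finite and convex. If a convex function is within a sufficiently small $\epsilon$ of $V_0$ on the unit ball around the minimizer of $V_0$, then its minimizers exist and lie within $O(\epsilon^{1/2})$ of that point.

The second is duality (Blanchet and Murthy, 2019, Theorem 1). For $r<\infty$ and continuous $f$,
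$$\sup_{P\in\mathcal U_n}(E_Pf-E_{P_n}f)=\inf_{\lambda>0}\Big[\lambda\rho^r+E_{P_n}\sup_{t\ge0}\{\omega(X,t;f)-\lambda t^r\}\Big].\tag{14}$$

### 5.2. Proof of Theorem 1

For $P\in\mathcal U_n$, the function $E_P\ell(X,\cdot)$ is convex with values in $(-\infty,\infty]$. By (4), it is finite and differentiable near $\beta_*$. Integrating (13) gives, uniformly in $P$ and bounded $v$,
$$\rho^{-2}E_P\{\ell(X,\hat\beta+\rho v)-\ell(X,\hat\beta)\}=k_n(P)^\top v+\tfrac12v^\top Cv+o(1).\tag{15}$$

*The region.* The vectors $k_n(P)$ are uniformly bounded. By the convexity principle, the minimizers of $E_P\ell$ are $\hat\beta-\rho\{C^{-1}k_n(P)+o(1)\}$, uniformly in $P$. Proposition 3 now gives the Hausdorff limit.

For fixed $v$, the left side of (13) ranges over a convex set as $P$ varies. This set is within $o(1)$ of $Cv+K$, uniformly in bounded $v$. It therefore eventually contains zero for all $v$ in a given compact subset of the interior of $-C^{-1}K$. For such $v$ we have $\hat\beta+\rho v\in\Lambda_n$.

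*The location of the estimator.* Put $c_n(P)=\rho^{-2}\{E_P\ell(X,\hat\beta)-\Psi_n(\hat\beta)\}\le0$. By (15),
$$\rho^{-2}\{\Psi_n(\hat\beta+\rho v)-\Psi_n(\hat\beta)\}=\tfrac12v^\top Cv+\phi_n(v)+o(1),$$
where $\phi_n(v)=\sup_P\{c_n(P)+k_n(P)^\top v\}$. The functions $\phi_n$ are convex, uniformly Lipschitz and zero at the origin. So $\beta_n^{DRO}$ exists for large $n$, and every subsequence has a further subsequence along which $\phi_n\to\phi$ locally uniformly.

Fix $v$, and choose $P=P^{(n)}$ attaining $\phi_n(v)$ to within $1/n$. Then $c_n(P)=O(1)$, so $P$ maximizes $E_P\ell(X,\hat\beta)$ to within $O(\rho^2)$. By (4) and Hölder's inequality, uniformly over the ball,
$$\rho^{-1}(E_P-E_{P_n})\ell(X,\hat\beta)=j_n(P)+O(|\hat\beta-\beta_*|).$$
Hence $j_n(P^{(n)})\to S$, and Proposition 3 gives $\operatorname{dist}\{k_n(P^{(n)}),F\}\to0$. It follows that $\phi(v)-\phi(v')\le\sigma_F(v-v')$ for all $v,v'$, so every subgradient of $\phi$ lies in $F$.

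The minimizer $v$ of $\frac12v^\top Cv+\phi(v)$ satisfies $-Cv\in\partial\phi(v)\subseteq F$. The convexity principle completes the proof of (i).

*The joint limit.* If $F=\{k_*\}$, then $\Pi(v)=v-C^{-1}k_*$, and (ii) follows from (i) and Proposition 4. In the other case, put $\hat u=(\hat\beta-\beta_*)/\rho$, which is $O_p(1)$. Subtract (15) at $v=-\hat u$ from (15) at $v=u-\hat u$. Then use $E_P\ell_*=E_{P_n}\ell_*+\rho j_n(P)$ and take the supremum over $P$. This gives, locally uniformly in $u$,
$$\rho^{-2}\{\Psi_n(\beta_*+\rho u)-\Psi_n(\beta_*)\}=\tfrac12u^\top Cu-\hat u^\top Cu+Q_n(u)+o_p(1).\tag{16}$$
Proposition 5 and the convexity principle yield $\beta_n^{DRO}=\beta_*+\rho\Pi(\hat u)+o_p(\rho)$. Since $\Pi$ is continuous, both assertions of (ii) follow from (i) and Proposition 4. ∎

### 5.3. Proof of Theorem 2

Let $s=s_n\to0$ with $\liminf n^{1/2}s>0$. Let $m_n$ be $s^{-1}$ times the empirical law of $(\zeta_*/s,W)$. For continuous compactly supported $\Theta$, the variance of $\int\Theta\,dm_n$ is $O\{1/(ns)\}$. So $m_n\to dz\otimes\mu$ vaguely in probability, and by passing to subsequences we may treat this convergence as almost sure.

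It follows that $\int\Theta_n\,dm_n\to\iint\Theta\,dz\,d\mu$ whenever the $\Theta_n$ are uniformly bounded, have a common compact support, and converge continuously to $\Theta$ outside a null set. This gives the uniformity in parameters used below.

Put $\beta=\beta_*+su$, $\theta_\beta=1\{\zeta(X,\beta)>0\}$ and $\hat u=-s^{-1}C^{-1}E_{P_n}h_*=O_p(1)$. Locally uniformly in $u$,
$$-s^{-1}E_{P_n}\{W(\theta_\beta-\alpha)\}=-C\hat u+\int w\{1(z>0)-1(z>u^\top w)\}\,dm_n=C(u-\hat u)+o_p(1).\tag{17}$$
The left side is $s^{-1}$ times a subgradient of the empirical risk. With probability tending to one, it points outward on any fixed small sphere around $\hat u$. Hence $\hat\beta=\beta_*+s\{\hat u+o_p(1)\}$. Taking $s=n^{-1/2}$ gives the limit of $\hat\beta$.

*Part (i).* Take $s=\rho^{r/(r+1)}$. Let $\mathcal A_n(\beta)$ be the union of the subdifferentials of $E_P\ell$ at $\beta$ over $P\in\mathcal U_n$. It is the convex set of vectors $-\mathbb E\{W'(\theta'-\alpha)\}$, where $(X,X')$ is a plan and $\theta'\in\{0,1\}$ is random. The variable $\theta'$ equals $1$ when $\zeta(X',\beta)>0$, equals $0$ when $\zeta(X',\beta)<0$, and is free otherwise. We have $\beta\in\Lambda_n$ exactly when $0\in\mathcal A_n(\beta)$.

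Replacing $W'$ by $W$ causes an error $O(\rho)=o(s)$. To have $\theta'\ne\theta_\beta$ requires a move of length $|\zeta(X,\beta)|/\gamma(\beta)$, and such a move suffices. Let $\pi$ denote the probability of this change at a sample point. Put $z'=z-u^\top w$ and $\operatorname{sgn}0=-1$. By (17), $s^{-1}\mathcal A_n(\beta)$ is within $o_p(1)$ of $C(u-\hat u)+\mathcal D_n(u)$, where
$$\mathcal D_n(u)=\Big\{\int\pi\,w\operatorname{sgn}(z')\,dm_n:\ 0\le\pi\le1,\ \int\pi|z'|^r\,dm_n\le\gamma(\beta)^r\Big\}.$$
By linear programming duality, the support function of $\mathcal D_n(u)$ is
$$\inf_{\lambda>0}\Big[\lambda\gamma(\beta)^r+\int\{\xi^\top w\operatorname{sgn}(z')-\lambda|z'|^r\}_+\,dm_n\Big].$$
For each $\lambda$, the integral converges to
$$\frac r{r+1}\,\lambda^{-1/r}\int|\xi^\top w|^{(r+1)/r}d\mu,$$
locally uniformly in $(\xi,u)$. The integral is nonnegative and nonincreasing in $\lambda$, so comparison on a finite grid shows that the infima converge as well. Minimizing the limit over $\lambda$ gives (11).

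Thus $s^{-1}\mathcal A_n(\beta)$ is locally uniformly within $o_p(1)$ of $C(u-\hat u)+K_0$. On a large sphere around $\hat u$ all these subgradients point outward, so no point of $\Lambda_n$ lies outside it. The body $K_0$ has zero in its interior because $C\succ0$. Inside the sphere, with probability tending to one, the convex set $\mathcal A_n(\beta)$ contains zero for all $u$ with $C(\hat u-u)$ in a given compact subset of the interior of $K_0$. It excludes zero for all $u$ with $C(\hat u-u)$ at a given positive distance from $K_0$. This proves both claims in (i).

*Part (ii).* If $n^{1/2}\rho\to0$, take $s=n^{-1/2}$ and $\varrho=0$. Otherwise take $s=\rho$ and $\varrho=1$. In both cases $\rho/s\to\varrho$.

Suppose $r>1$. Use $\ell=\max\{(1-\alpha)\zeta,-\alpha\zeta\}$ and substitute $\lambda=\gamma(\beta)/\{r(\rho t)^{r-1}\}$ in (14). Then $\Psi_n(\beta)=\inf_{t>0}\Psi_n(t,\beta)$, where
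$$\Psi_n(t,\beta)=\rho\gamma(\beta)\Big(\frac{t^{1-r}}r+\frac{t\alpha^{r'}}{r'}\Big)+E_{P_n}\big[\{\zeta+c_\alpha\rho\gamma(\beta)t\}_+-\alpha\zeta\big].$$
Assumption A5 implies $\operatorname{pr}(\zeta_*=0)=0$ and $0<p_*<1$. For fixed $u$, the convex functions $t\mapsto\{\Psi_n(t,\beta)-E_{P_n}\ell(X,\beta)\}/\{\rho\gamma(\beta)\}$ therefore converge to $t^{1-r}/r+tJ/r'$. Their minimizers converge to $t_*=J^{-1/r}$, where the limit has value $J^{1/r'}$.

The difference $\Psi_n(\beta)-\Psi_n(\beta_*)$ lies between the values of $\Psi_n(t,\beta)-\Psi_n(t,\beta_*)$ at the two minimizing values of $t$. It is thus enough to evaluate the latter difference along an arbitrary sequence $t_n\to t_*$.

As in Knight (1998), the function $(z+y)_+-z_+-y1(z>0)$ is supported on $|z|\le|y|$ and has integral $y^2/2$ in $z$. For affine functions $y_n(w)\to y(w)$ this gives
$$E_{P_n}\{(\zeta_*+sy_n)_+-(\zeta_*)_+\}=sE_{P_n}\{y_n1(\zeta_*>0)\}+\frac{s^2}2\int y^2d\mu+o(s^2).$$
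Apply this with $y_n=-u^\top w+c_\alpha t_n\gamma(\beta)\rho/s$, apply it again with $u=0$, and subtract. Since $\gamma(\beta)-\gamma_*=s\gamma'(\beta_*;u)+o(s)$, we obtain
$$s^{-2}\{\Psi_n(\beta_*+su)-\Psi_n(\beta_*)\}=\tfrac12u^\top Cu-\hat u^\top Cu+\varrho Q(u)+o_p(1).$$
For $r=1$, (14) gives $\Psi_n=E_{P_n}\ell+\rho\gamma\max(\alpha,1-\alpha)$, and the same expansion follows with $y_n=-u^\top w$. Convexity makes the expansion locally uniform in $u$, and the convexity principle proves (ii). ∎

## 6. Discussion

For smooth losses, the region depends only on the first-order geometry of the support. The estimator can also depend on its second-order geometry. Examples 2–4 show that the qualifications in Theorem 1 cannot simply be deleted.

Several cases are not covered. When $1<r<\infty$, $S=0$ and $\lambda_0=\infty$, we locate the estimator through $F$ but give no limit law unless $F$ is a single point. At order one, A2 requires a Lipschitz score, which excludes logistic regression on an unbounded covariate space. Theorem 2 is restricted to finite order, a linear index, bounded covariates and an unconstrained support. Throughout, $\beta_*$ is interior and the dimension is fixed.

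# Supplementary material

## A. Proofs of Propositions 3–5

Call a random pair $(X,Z)$ *admissible* if $X\sim P_n$, $Z\ge0$ and $\|Z\|_{L^r}\le1$. A measurable choice of maximizer in (3) shows that, for $f=\theta^\top G$,
$$\rho\,\sigma_n(\theta)=\sup\mathbb E\,\omega(X,\rho Z;f),\tag{S1}$$
where the supremum is over admissible pairs. We use two consequences of the strong law.

**(L1)** If $f_n\to f$ almost everywhere and $\sup_n|f_n|$ is integrable, then $E_{P_n}f_n\to Ef$ almost surely. To see this, apply the strong law to $\sup_{j\ge k}|f_j-f|$ and let $k\to\infty$.

**(L2)** If $f$ is integrable, then almost surely $\mathbb E\{|f(X)|1_{\mathcal E_n}\}\to0$ for any events $\mathcal E_n$ whose probability under $\mathbb E$ tends to zero. To see this, truncate $f$.

**Lemma 1.** *Let $r>1$ and $0\le e_n(x,t)\le c\{\kappa(x)t+Mt^r\}$. Suppose that, for almost every $x$, $e_n(x,t)/t\to0$ as $n\to\infty$ and $t\downarrow0$ jointly. Then almost surely $\sup\mathbb E\,e_n(X,\rho Z)=o(\rho)$ over admissible pairs.*

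*Proof.* Put $\epsilon_\delta(x)=\sup\{e_n(x,t)/t:t\le\delta,\ n\ge1/\delta\}$. As $\delta\downarrow0$, it tends to zero in $L^{r'}(P_*)$ by dominated convergence. For $n\ge1/\delta$, Hölder's inequality gives
$$\rho^{-1}\mathbb E\,e_n(X,\rho Z)\le\|\epsilon_\delta\|_{L^{r'}(P_n)}+c\,\|\kappa(X)1(\rho Z>\delta)\|_{L^{r'}}+cM\rho^{r-1}.$$
The event $\{\rho Z>\delta\}$ has probability at most $\rho/\delta$, so the middle term vanishes uniformly by L2. Let $n\to\infty$ and then $\delta\downarrow0$. ∎

*Proof of Proposition 3.* It suffices to show that $\sigma_n(\theta)\to\sigma(\theta)$ for $\theta$ in a countable dense set. Let $f=\theta^\top G$.

Suppose $r>1$. For almost every $x$,
$$\omega(x,t;f)/t=\max\{D_xf(x)z:z\in(\Omega_x/t)\cap\mathbb B\}+o(1)\to g_f(x).$$
The upper bound holds because limit points of feasible $z$ lie in $T(x)\cap\mathbb B$. For the lower bound, approximate $(1-\epsilon)z$, with $z\in T(x)\cap\mathbb B$, by points of $\Omega_x/t$. Now apply Lemma 1 to $|\omega(x,t;f)-tg_f(x)|$. By (S1) and the equality case of Hölder's inequality,
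$$\sigma_n(\theta)=\sup\mathbb E\{g_f(X)Z\}+o(1)=\|g_f\|_{L^{r'}(P_n)}+o(1)\to\sigma(\theta).$$

Suppose $r=1$. The bound $\sigma_n(\theta)\le\sigma(\theta)$ is immediate. If $0<c<\sigma(\theta)$, there is a rational $t_0>0$ such that $\omega(x,t_0;f)>ct_0$ on a set of positive probability. For large $n$, take $\rho Z=t_0$ on a portion of that set of mass $\rho/t_0$, and $Z=0$ elsewhere. This gives $\sigma_n(\theta)\ge c$. ∎

*Proof of Proposition 4.* Let $N_n$ be the ball of radius $n^{-1/4}+\rho^{1/2}$ around $\beta_*$. By A1, the Lipschitz constant on $N_n$ of $\beta\mapsto h(x,\beta)-D_\beta h(x,\beta_*)\beta$ tends to zero almost everywhere and is dominated. By L1, uniformly on $N_n$,
$$E_{P_n}\{h(X,\beta)-h(X,\beta')\}=C(\beta-\beta')+o(|\beta-\beta'|).\tag{S2}$$
Finite variance gives $E_{P_n}h_*=o(n^{-1/4})$ almost surely. So the empirical gradient eventually points outward on the sphere of radius $n^{-1/4}$. Hence $\hat\beta$ exists inside that sphere and has zero gradient. By (S2), it is unique and has the stated expansion.

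For $\beta=\hat\beta+\rho v\in N_n$, write
$$E_Ph(X,\beta)=E_{P_n}\{h(X,\beta)-h(X,\hat\beta)\}+\rho k_n(P)+(E_P-E_{P_n})\{h(X,\beta)-h_*(X)\}.$$
The first term is $\rho\{Cv+o(1)\}$ by (S2). For $r=1$, the last term is $o(\rho)$ by the final requirement in A2. For $r>1$, the same follows from Lemma 1 applied to
$$e_n(x,t)=\sup\{|h(y,\beta)-h(x,\beta)-h_*(y)+h_*(x)|:y\in\Omega,\ \|y-x\|\le t,\ \beta\in N_n\}.$$
Its hypotheses hold by (4) and the continuity of $D_xh$ at $(x,\beta_*)$. ∎

*Proof of Proposition 5.* Each $Q_n$ is convex, so it suffices to treat $u$ in a countable dense set. Put
$$b_n(x,s)=\rho^{-2}\{\omega(x,\rho s;\ell_*+\rho u^\top h_*)-\omega(x,\rho s;\ell_*)\}.$$
By (4),
$$|b_n(x,s)|\le|u|\{\kappa(x)s+M\rho^{r-1}s^r\}.\tag{S3}$$
Let $b(x)$ be the integrand in (8), with $b=0$ where $a=0$. The quotients in (5) are uniformly Lipschitz in $u$ for $t\le1$. Hence $b_n(x,s)\to b(x)$ as $n\to\infty$ and $s\to a(x)$ jointly; where $a(x)=0$ this follows from (S3). Also $|b|\le|u|\kappa a$, which is integrable because $\|a\|_{L^r(P_*)}=1$.

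Choose $Z_0$ and $Z_1$ attaining (S1) to within $\rho^3$, for $\ell_*$ and for $\ell_*+\rho u^\top h_*$ respectively. Using each as a competitor in the other problem gives
$$\mathbb E\,b_n(X,Z_0)-\rho\le Q_n(u)\le\mathbb E\,b_n(X,Z_1)+\rho.\tag{S4}$$
If $r=\infty$, both may be taken equal to $1$, since $\omega$ is nondecreasing in $t$. Then L1 finishes the proof.

Suppose $r<\infty$, and let $Z$ be either choice. By (S3), $Z$ is optimal for $\ell_*$ to within $O(\rho^2)$. The proof of Proposition 3 then gives $\mathbb E\{g(X)Z\}\to S$. Since $a^{r-1}=g/S$,
$$\mathbb E\Big\{\frac{Z^r}r+\frac{a(X)^r}{r'}-Za(X)^{r-1}\Big\}\le\frac1r+\frac{E_{P_n}a^r}{r'}-\frac{\mathbb E\{g(X)Z\}}S\to0.$$
By Young's inequality, the expression in braces is nonnegative. It is bounded away from zero on $\{a\le R,\ |Z-a|>\delta\}$. Therefore the events $\mathcal E_n=\{|Z-a(X)|>\delta\}$ have vanishing probability.

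Finally, put
$$\epsilon_\delta(x)=\sup\{|b_n(x,s)-b(x)|:n\ge1/\delta,\ s\ge0,\ |s-a(x)|\le\delta\}.$$
It tends to zero as $\delta\downarrow0$, and is dominated by a multiple of $\kappa(a+1)+(a+1)^r$. For $n\ge1/\delta$, (S3) gives
$$\mathbb E|b_n(X,Z)-b(X)|\le E_{P_n}\epsilon_\delta+|u|\big\{\|\kappa1_{\mathcal E_n}\|_{L^{r'}}+M\rho^{r-1}\big\}+\mathbb E(|b|1_{\mathcal E_n}).\tag{S5}$$
Use L2, then let $\delta\downarrow0$. Both bounds in (S4) tend to $Eb=Q(u)$. ∎

## B. Proofs of Propositions 1 and 2

*Proof of Proposition 1.* Fix $x$. Write $\nabla=D_x\ell_*(x)$ and $\Omega^t=(\Omega_x/t)\cap\mathbb B$. By Taylor's theorem,
$$t^{-1}\omega(x,t;\ell_*+tu^\top h_*)=m_t(u)+o(t),\qquad m_t(u)=\max_{y\in\Omega^t}\{\nabla y+tI_u(y)\}.$$
So (5) is the limit of $\{m_t(u)-m_t(0)\}/t$. If $y_t(u)$ denotes a maximizer, then
$$u^\top D_xh_*(x)y_t(0)\le\{m_t(u)-m_t(0)\}/t\le u^\top D_xh_*(x)y_t(u).\tag{S6}$$
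When $T(x)$ exists, all limit points of $y_t(u)$ lie in $A(x)$, by the argument in the proof of Proposition 3.

(a) If $\Omega$ is convex, the sets $\Omega_x/t$ increase as $t\downarrow0$, and their limit is a convex cone. At a density point the limit is $L$. Since $g(x)>0$, every point of the convex set $A(x)$ has norm one. Strict convexity makes $A(x)$ a single point, and (S6) gives the result.

(b) We adapt the standard perturbation argument for convex programs (Bonnans and Shapiro, 2000, Chapter 4). Put $e(z)=\frac12D^2\Phi(0)(z,z)$. Then $\Phi(tz)/t=z+te(z)+o(t)$ uniformly for bounded $z$, and so $T(x)=T$. The function $\vartheta$ is concave and finite near zero, hence Lipschitz there, and $\vartheta(0)=g(x)$. We show that
$$m_t(u)=g(x)+tp(x,u)+o(t).\tag{S7}$$

For the upper bound, pass to a subsequence along which $y_t(u)\to z\in A(x)$. Then $y_t(u)\in T+te(z)+o(t)$. Consequently
$$\nabla y_t(u)\le\vartheta\{te(z)+o(t)\}=g(x)+t\vartheta'\{0;e(z)\}+o(t),$$
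while $I_u\{y_t(u)\}\to I_u(z)$.

For the lower bound, fix $z\in A(x)$ and a small $\epsilon>0$. Let $y_\epsilon$ attain $\vartheta\{\epsilon e(z)\}$. For $t<\epsilon$, the point
$$\bar y_t=(1-t/\epsilon)z+(t/\epsilon)y_\epsilon$$
lies in $\mathbb B$ and has the form $z_t+te(z)$, with $z_t\in T$ and $z_t\to z$. Thus $\Phi(tz_t)/t=\bar y_t+o(t)$. After multiplying $z_t$ by a suitable factor $1-o(t)$, we obtain a point of $\Omega^t$ within $o(t)$ of $\bar y_t$. Hence
$$m_t(u)\ge g(x)+t\,\frac{\vartheta\{\epsilon e(z)\}-\vartheta(0)}\epsilon+tI_u(z)+o(t).$$
Letting $\epsilon\downarrow0$ and maximizing over $z$ proves (S7).

(c) The real field with exponentiation is o-minimal (Wilkie, 1996), and both $\Omega$ and $\mathbb B$ are definable in it. For fixed $x$, $z$ and $u$, the function $I_u$ is a polynomial. Hence
$$t\mapsto\operatorname{dist}(z,\Omega_x/t)\qquad\text{and}\qquad t\mapsto\{m_t(u)-m_t(0)\}/t$$
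are definable. A definable function of one variable is monotone on some interval $(0,\epsilon)$ (van den Dries, 1998, Chapter 3). The first function is bounded by $|z|$, and the second is bounded by (S6). Both therefore have finite limits. ∎

*Proof of Proposition 2.* Since $S=0$, we have $g=0$ almost everywhere. The limit $p$ exists in case (b) by (S7). It exists in case (c) because $m_t(u)/t$ is definable and, as $\lambda_0<\infty$, bounded. By (16), it suffices to prove that $Q_n(u)\to Q(u)$ almost surely for each fixed $u$.

Suppose first that $r\ge2$ or $\lambda_0=0$. By (14), $\rho^{-1}\sigma_n(1,\rho u)=\inf_{\nu>0}\Gamma_n(\nu)$, where
$$\Gamma_n(\nu)=\nu+E_{P_n}\sup_{s\ge0}\{\rho^{-2}\omega(X,\rho s;\ell_*+\rho u^\top h_*)-\nu s^r\}.$$
The expression in braces lies between $-\nu s^r$ and
$$\lambda_0s^2+|u|(\kappa s+M\rho^{r-1}s^r)-\nu s^r.$$
Fix $\nu>\nu_0$. For large $n$, the supremum is at most a multiple of $1+\kappa^{r'}$, and it can be restricted to a bounded interval depending only on $X$. On that interval the expression converges uniformly to $s^2p(X,u/s)-\nu s^r$. Away from $s=0$ this follows from the uniform Lipschitz property in $u$, and near $s=0$ from the two bounds. By L1, $\Gamma_n(\nu)$ converges to the bracket in the definition of $\Gamma(u)$.

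If $r=2$ and $\nu<\lambda_0$, there is a $t_0$ with $\omega(x,t_0;\ell_*)>\nu t_0^2$ on a set of positive probability. Taking $s=t_0/\rho$ on that set shows that $\Gamma_n(\nu)\to\infty$. The function $\Gamma_n(\nu)-\nu$ is nonnegative and nonincreasing, so comparison on a finite grid gives $\inf\Gamma_n\to\Gamma(u)$. Hence $Q_n(u)\to\Gamma(u)-\Gamma(0)$.

Now suppose $r<2$ and $\lambda_0>0$. There are $t_0,c>0$ and a set $E_0$ of positive probability on which $\omega(x,t_0;\ell_*)\ge ct_0^r$. Choose $\epsilon>0$ with $\lambda_0\epsilon^{2-r}\le c/2$. Let $Z$ be either variable in (S4), and put $\pi_n=\mathbb E(Z^r;\rho Z\le\epsilon)$.

Cancelling the moves with $\rho Z\le\epsilon$ lowers $\mathbb E\,\omega(X,\rho Z;\ell_*)$ by at most $c\pi_n\rho^r/2$, and frees a budget of $\pi_n\rho^r$. Spend this budget on moves of length $t_0$ from the freed mass in $E_0$. Enough mass is available for large $n$, because $\{\rho Z>\epsilon\}$ has probability at most $\rho/\epsilon$. The gain is at least $c\pi_n\rho^r$.

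Since $Z$ is optimal for $\ell_*$ to within $O(\rho^2)$, we conclude that $\pi_n=O(\rho^{2-r})\to0$. Thus $Z\to0$ in probability. Applying (S4) and (S5) with $a=b=0$ gives $Q_n(u)\to0$. ∎
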